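\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ms}{\mathbb{M}^{3\times3}_{\mathrm{sym}}}
\newcommand{\Md}{\mathbb{M}^{3\times3}_{\mathrm{dev}}}
\newcommand{\Mb}{\mathcal{M}_b}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
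\newcommand{\Hs}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Eg}{\widetilde{\mathsf{E}}_\gamma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvg}{\widetilde{\operatorname{div}}_\gamma}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\Oi}{\Omega_\infty}
\newcommand{\ez}{\mathbf{e}_3}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\res}{\lfloor}
\newcommand{\Ah}{\cA^{hom}_\gamma}
\newcommand{\Kh}{\cK^{hom}_\gamma}
\newcommand{\Qh}{\cQ^{hom}}
\newcommand{\Hh}{\cH^{hom}}

\title[Two-scale evolution of perfectly plastic plates]
{A short derivation of the two-scale quasistatic evolution\\ of periodic perfectly plastic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Bu\v{z}an\v{c}i\'c, Davoli, and Vel\v{c}i\'c on the convergence of quasistatic evolutions of thin multi-phase perfectly plastic plates whose thickness and period are of the same order. The corrector is obtained explicitly, by subtracting from the displacement its average over one period. A single estimate for this corrector yields both the limiting kinematics and the structure of the plastic strain on the interfaces, and global stability follows by mollification. No disintegration or unfolding of measures is needed.
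\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of the convergence theorem of Bu\v{z}an\v{c}i\'c, Davoli, and Vel\v{c}i\'c \cite[Theorem 6.2]{BDV} for composite plates in perfect plasticity. The plate has thickness $h$, its phases alternate with period $\eps_h$, and
\[
\frac{h}{\eps_h}\to\gamma\in(0,+\infty)\qquad\text{as }h\to0 .
\]
The theorem says that the three-dimensional quasistatic evolutions converge to an evolution of a two-scale Kirchhoff--Love model. We recover it in full. In particular, the number of phases is arbitrary, their yield sets need not be ordered, and plastic slips may concentrate on the interfaces and on the clamped boundary.

The variational theory of quasistatic evolutions in perfect plasticity was set up in \cite{DDM}, and the corresponding model for homogeneous plates was derived in \cite{DM}. Francfort and Giacomini identified in \cite{FG12} the dissipation carried by an interface between two phases. In \cite{FG14} they homogenized periodic assemblies of such phases, and showed that the stability of the limit can be deduced from the admissibility of the limit stress, without recovery sequences. Their method was extended to plates in \cite{BDV}, to the regimes $\gamma=0$ and $\gamma=+\infty$ in \cite{BDV2}, and to plates with vanishing hardening in \cite{BVZ}. The relation between the two-scale and the macroscopic descriptions is investigated, for a static scalar problem, in \cite{FG26}.

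The only proof of the theorem known to us is the one in \cite{BDV}. It finds the corrector by a Hahn--Banach argument and a lemma of De Rham type, analyzes the interfaces by unfolding measures, and obtains stability by disintegration and a two-scale stress-strain pairing, on the basis of a cell inequality adapted from \cite{FG12}. We keep the general plan of \cite{FG14,BDV}, which is that of evolutionary $\Gamma$-convergence \cite{MRS}, and replace these tools with the following arguments.

First, let $v$ be the rescaled displacement and let $Mv$ be its average over a horizontal square of side $\eps_h$. Our corrector is $(v-Mv)/\eps_h$. Since $M$ fixes affine maps, the Korn--Poincar\'e inequality shows that the corrector is bounded in $L^1$ and does not concentrate in the fast variable (Lemma \ref{lem:corrector}). Boundedness gives the limiting kinematics (Theorem \ref{thm:compact}). Non-concentration, together with one integration by parts, gives the rank-one structure on the interfaces, and hence the lower bound for the dissipation (Theorem \ref{thm:lsc}). Steklov averages and scale splittings of this kind are familiar in the homogenization of Sobolev functions; see \cite{ZP,CDG}.

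Second, to prove stability we mollify the competitor in the macroscopic variable, so that it can be restricted to each cell (Theorem \ref{thm:work}). A similar regularization of two-scale configurations appears, in the scalar case, in \cite{FG26}. It succeeds for plates because $BD$ embeds into $L^2$ in dimension two, so that cut-off errors are elastic strains. The inequality on a single cell is proved directly (Proposition \ref{prop:cell}). There the idea of approaching an interface from each of its two sides comes from \cite{FG12}.

Third, the time-regularity estimate of \cite[Theorem 5.2]{DDM} is uniform in $h$. The Ascoli--Arzel\`a argument therefore replaces Helly's theorem and the uniqueness argument for time-dependent subsequences. Estimates of this type were used in \cite{Sol} to simplify the existence theory.

The paper is arranged as follows. Section \ref{sec:prel} lists the classical facts that we quote, and Section \ref{sec:setting} describes the model. Section \ref{sec:compact} deals with the corrector and the limiting kinematics. The two inequalities for the limiting dissipation are established in Section \ref{sec:statics}. The convergence result, Theorem \ref{thm:main}, is stated and proved in Section \ref{sec:evol}. No result of \cite{BDV,FG12,FG14} is used in the proofs.

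\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $x=(x',x_3)\in\R^2\times\R$ and set
\[
I:=(-\tfrac12,\tfrac12),\qquad \Oi:=\R^2\times I,\qquad \cY:=\R^2/\mathbb{Z}^2,\qquad \cZ:=\cY\times I .
\]
Points of the cell $\cZ$ are denoted by $z=(y,x_3)$, and $(x,y)$ is identified with $(x',z)$. Planar vectors and $2\times2$ matrices are completed with zeros when they are regarded as three-dimensional. The symbols $\Ms$ and $\Md$ stand for the symmetric and the symmetric trace-free matrices, $\xi_\dev$ is the projection of $\xi$ onto $\Md$, and $a\odot b:=\frac12(a\otimes b+b\otimes a)$. Lebesgue and Hausdorff measures are denoted by $\cL^N$ and $\Hs^k$, and $|A|$ is the area of $A\subset\cY$.

The symmetrized gradient is denoted by $\sE$. We write $\sE_h$, $\dv_h$ for the symmetrized gradient and the divergence built on $(\partial_{x_1},\partial_{x_2},\frac1h\partial_{x_3})$, and $\Eg$, $\dvg$ for those built on $(\partial_{y_1},\partial_{y_2},\frac1\gamma\partial_{x_3})$.

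The parameter $h\le1$ runs through a sequence tending to zero, and $\eps:=\eps_h$. Constants $C$ do not depend on $h$. For a function $\chi$ of $(x,y)$ and a set $A\subset\cY$ we put
\[
\chi_\eps(x):=\chi(x,x'/\eps),\qquad A_\eps:=\{x\in\Oi:\ x'/\eps\in A\}.
\]
Since $h/\eps\to\gamma$, the chain rule gives, for $\chi$ of class $C^1$ with compact support,
\begin{equation}\label{eq:chain}
\eps\dv_h\chi_\eps-(\dvg\chi)_\eps\to0,\qquad \eps\,\sE_h\chi_\eps-(\Eg\chi)_\eps\to0\qquad\text{uniformly}.
\end{equation}

\subsection{Measures}
We denote by $\Mb$ the spaces of bounded Radon measures, and identify integrable functions with the measures they define. If $f(\cdot,\xi)\in[0,+\infty]$ is a Borel integrand, convex and positively one-homogeneous in $\xi$, we write
\[
\int f(\cdot,d\lambda):=\int f\Big(\cdot,\frac{d\lambda}{d|\lambda|}\Big)\,d|\lambda| .
\]
Any measure dominating $|\lambda|$ may replace $|\lambda|$ in this formula. Hence the functional is subadditive in $\lambda$.

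\emph{Reshetnyak's theorem} \cite[Theorem 2.38]{AFP} states that the functional is sequentially weakly* lower semicontinuous if $f$ is, in addition, jointly lower semicontinuous. It holds on the product of an open set and a torus, by a partition of unity. If all the measures are concentrated on a fixed closed set, only the lower semicontinuity of $f$ over that set is needed: outside it, redefine $f$ as $+\infty$ for $\xi\ne0$.

\subsection{$BD$ and $BH$ functions}
For an open set $U\subset\R^N$, $BD(U)$ consists of the $v\in L^1(U;\R^N)$ with $\sE v\in\Mb$, and $BH(U)$ of the $v\in W^{1,1}(U)$ with $D^2v\in\Mb$. Weak* convergence in $BD$ means convergence in $L^1$ together with weak* convergence of the symmetrized gradients. Let $U$ be bounded, connected, and Lipschitz. We use the following facts, for which see \cite[Chapter II]{Temam} and \cite{ACD}.
\begin{enumerate}[label=(B\arabic*)]
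\item\label{B1} $BD(U)$ embeds continuously into $L^{N/(N-1)}$ and compactly into $L^1$. A bounded measure whose symmetrized gradient is a bounded measure is a function in $BD(U)$.
\item\label{B2} For $v\in BD(U)$ there is a rigid motion $r$ with $\|v-r\|_{L^{N/(N-1)}(U)}\le C|\sE v|(U)$. For maps vanishing on a fixed nonempty open subset of $U$ one can take $r=0$.
\item\label{B3} For $v\in BD(U)$, the measure $|\sE v|$ vanishes on $\Hs^{N-1}$-negligible sets.
\end{enumerate}
The substitution $v\mapsto Dv(D\,\cdot)$, with $D$ diagonal, shows that the constant in the first part of \ref{B2} is uniform over boxes whose sides range in a compact subset of $(0,+\infty)$.

\subsection{Integrability of stresses}
By the Calder\'on--Zygmund inequality \cite[Chapter III]{Stein} and Weyl's lemma, if $q\in L^2_{\rm loc}$ solves $\Delta q=\dv\dv G$ with $G\in L^3_{\rm loc}$, then $q\in L^3_{\rm loc}$. Applying this to $q=\frac13\operatorname{tr}\sigma$ and $G=-\sigma_\dev$, we obtain the following classical fact for symmetric fields in three dimensions (compare \cite{KT}):
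\begin{equation}\label{eq:CZ}
\sigma\in L^2,\quad \sigma_\dev\in L^\infty,\quad \dv\sigma=0\qquad\Longrightarrow\qquad\sigma\in L^3_{\rm loc}.
\end{equation}

\section{Setting of the problem}\label{sec:setting}

We recall the model of \cite{BDV}, in its rescaled form. Let $\omega\subset\R^2$ be a bounded Lipschitz domain, let $\tom$ be a bounded open set containing $\overline\omega$, and set $\Omega:=\omega\times I$, $\tO:=\tom\times I$.

\subsection{Phase decomposition}
The phases are finitely many disjoint open Lipschitz sets $\cY_i$ whose closures cover $\cY$. Let $\Gamma:=\bigcup_i\partial\cY_i$. We assume that $\Gamma\setminus S$ is a $C^2$ curve for some compact set $S\subset\Gamma$ with $\Hs^1(S)=0$.

A point $y_0\in\Gamma\setminus S$ then lies on the boundary of exactly two phases. If $\cY_i$ is one of them, there are an open neighborhood $N$ of $y_0$, disjoint from $S$, and a function $d\in C^2(N)$ such that
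\begin{equation}\label{eq:chart}
\nabla d\neq0\ \text{ in }N,\qquad \cY_i\cap N=\{d>0\},\qquad \Gamma\cap N=\{d=0\}.
\end{equation}
The fields $\nu:=\nabla d/|\nabla d|$ and $\bt:=\ez\times\nu$ are of class $C^1$ in $N$. For $y\in\Gamma\setminus S$ the space of slips is
\[
V(y):=\{a\odot\nu(y):\ a\in\R^3,\ a\cdot\nu(y)=0\}\subset\Md .
\]
Writing matrices in the frame $(\nu,\bt,\ez)$, we see that for $\xi\in\Md$
\begin{equation}\label{eq:V}
\xi\in V(y)\quad\Longleftrightarrow\quad \xi:(a\odot b)=0\ \text{ for all }a,b\in\{\bt(y),\ez\}.
\end{equation}

\medskip\noindent{\bf The elasticity tensor.}
We are given a measurable field $\C(y)$ of symmetric operators on $\Ms$ such that $Q(y,\xi):=\frac12\C(y)\xi:\xi$ satisfies $r_c|\xi|^2\le Q(y,\xi)\le R_c|\xi|^2$, with $0<r_c\le R_c$.

\medskip\noindent{\bf The dissipation potential.}
Each phase has a compact convex yield set $K_i\subset\Md$, which contains the ball of $\Md$ of radius $r_K>0$ centered at $0$. Let $H_i(\xi):=\max_{\tau\in K_i}\tau:\xi$. For $y\in\cY_i$ we set $K(y):=K_i$ and $H(y,\xi):=H_i(\xi)$. If $y\in\Gamma\setminus S$ separates $\cY_i$ from $\cY_j$, we set
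\begin{equation}\label{eq:H}
H(y,\xi):=\inf\{H_i(\xi_1)+H_j(\xi_2):\ \xi_1,\xi_2\in V(y),\ \xi_1+\xi_2=\xi\},
\end{equation}
which is $+\infty$ for $\xi\notin V(y)$. For $y\in S$ we set $H(y,\xi):=r_K|\xi|$; this choice is immaterial, see Remark \ref{rem:S}.

Clearly $H(y,\cdot)$ is convex and positively one-homogeneous, $H(y,\xi)\ge r_K|\xi|$, and
\begin{equation}\label{eq:HleHi}
H(y,\xi)\le H_i(\xi)\qquad\text{if }y\in\cY_i\cup S,\ \text{ or if }y\in\partial\cY_i\setminus S\text{ and }\xi\in V(y).
\end{equation}
Moreover, \emph{the restriction of $H$ to $\Gamma\times\Md$ is lower semicontinuous}. At points of $S$ this follows from $H\ge r_K|\xi|$. At the other points it follows because $V(y)$ depends continuously on $y$, and minimizers in \eqref{eq:H} are bounded along any sequence on which $H$ is bounded.

\begin{remark}
In \cite{BDV} it is also required that $\partial\omega$ be of class $C^2$, that $\C$ have a special form, and that $\Gamma$ meet the boundary of the unit square in a set of zero length. We shall not need these conditions.
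\end{remark}

\subsection{The rescaled problem}
Let $KL(\tO)$ be the space of $u\in BD(\tO)$ with $(\sE u)_{i3}=0$ for $i=1,2,3$. Integrating these equations in $x_3$ (see \cite{DM}), one finds that such maps are those of the form
\[
u=(\bar u-x_3\nabla u_3,\,u_3),\qquad \bar u\in BD(\tom),\quad u_3\in BH(\tom),
\]
and that $\sE u=\sE\bar u-x_3D^2u_3$. We call $\bar u$ and $u_3$ the components of $u$.

Let $\Lambda_h\xi:=D_h\xi D_h$, where $D_h:=\operatorname{diag}(1,1,1/h)$. Then
\begin{equation}\label{eq:scaling}
\Lambda_h\sE u=\sE_h(D_hu)\ \text{ for every }u,\qquad \Lambda_h\sE u=\sE u\ \text{ for }u\in KL(\tO).
\end{equation}
For a boundary datum $w\in H^1(\tO;\R^3)\cap KL(\tO)$, the class $\cA_h(w)$ consists of the triples $(u,e,p)\in BD(\tO)\times L^2(\tO;\Ms)\times\Mb(\tO;\Ms)$ such that
\[
\sE u=e+p\ \text{ in }\tO,\qquad \operatorname{tr}\Lambda_hp=0,\qquad (u,e,p)=(w,\sE w,0)\ \text{ in }\tO\setminus\overline\Omega .
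\]
This encodes the relaxed boundary condition $p=(w-u)\odot\nu_{\partial\omega}\,\Hs^2$ on $\partial\omega\times I$. The set $\cA_h(0)$ is a linear space, and $\cA_h(w)=(w,\sE w,0)+\cA_h(0)$. Elements of $\cA_h(0)$ are extended by zero to $\Oi$. The elastic energy and the dissipation are
\[
\cQ_h(f):=\int_\Omega Q(x'/\eps,f)\,dx,\qquad \cH_h(\pi):=\int_{\overline\omega\times I}H(x'/\eps,d\pi).
\]

\subsection{Definition of quasistatic evolutions}
Let $t\mapsto w(t)\in KL(\tO)$ be absolutely continuous from $[0,T]$ into $H^1(\tO;\R^3)$. For a functional $\cH$ and a measure-valued map $\pi$, let $\cD_{\cH}(\pi;0,t)$ be the supremum of $\sum_k\cH(\pi(t_{k+1})-\pi(t_k))$ over all partitions of $[0,t]$.

\begin{definition}\label{def:hqs}
A map $t\mapsto(u^h(t),e^h(t),p^h(t))\in\cA_h(w(t))$ is an \emph{$h$-quasistatic evolution} for $w$ if $p^h$ has bounded variation and the following hold for every $t\in[0,T]$.
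\begin{enumerate}[label=(qs\arabic*)$_h$,leftmargin=4em]
\item\label{qs1h} $\cQ_h(\Lambda_he^h(t))\le\cQ_h(\Lambda_h\eta)+\cH_h(\Lambda_hq-\Lambda_hp^h(t))$ for all $(v,\eta,q)\in\cA_h(w(t))$.
\item\label{qs2h} The integrand below is integrable in time, and
\[
\cQ_h(\Lambda_he^h(t))+\cD_{\cH_h}(\Lambda_hp^h;0,t)=\cQ_h(\Lambda_he^h(0))+\int_0^t\!\!\int_\Omega\C_\eps\Lambda_he^h(s):\sE\dot w(s)\,dx\,ds .
\]
\end{enumerate}
\end{definition}

For the existence of such evolutions see \cite[Theorem 2.7]{FG12}. Given $(v,\eta,q)\in\cA_h(0)$, test \ref{qs1h} with $(u^h(t),e^h(t),p^h(t))+\theta(v,\eta,q)$, divide by $\theta$, and let $\theta\to0^+$. We find that the stress $\sigma^h=\C_\eps\Lambda_he^h(t)$ satisfies
\begin{equation}\label{eq:euler}
-\int_\Omega\sigma^h:\Lambda_h\eta\,dx\le\cH_h(\Lambda_hq)\qquad\text{for all }(v,\eta,q)\in\cA_h(0).
\end{equation}

\subsection{Two-scale convergence}
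A bounded sequence $\lambda^h\in\Mb(\tO)$ converges \emph{two-scale weakly*} to $\lambda\in\Mb(\tO\times\cY)$ if $\int\chi_\eps\,d\lambda^h\to\int\chi\,d\lambda$ for all $\chi\in C_0(\tO\times\cY)$, and likewise on $\Oi$. This is weak* convergence of the images of $\lambda^h$ under $x\mapsto(x,x'/\eps)$. Hence bounded sequences have convergent subsequences, and Reshetnyak's theorem applies.

For sequences bounded in $L^2$ one speaks of \emph{weak two-scale convergence} in $L^2$, and of \emph{strong} convergence if the $L^2$ norms converge as well. Set $\Qh(E):=\int_{\Omega\times\cY}Q(y,E)\,dx\,dy$. We recall the following standard properties \cite{Allaire,Visintin}. If $f^h$ converges two-scale weakly to $E$, then $\C_\eps f^h$ converges two-scale weakly to $\C E$, $f^h$ converges weakly in $L^2$ to $\int_\cY E\,dy$, and
\begin{equation}\label{eq:Qlsc}
\Qh(E)\le\liminf_h\cQ_h(f^h).
\end{equation}
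If the convergence is strong, then $\cQ_h(f^h)\to\Qh(E)$.

\begin{definition}\label{def:conv}
We write $(u^h,e^h,p^h)\rightharpoonup(u,E,P)$ if
\begin{align*}
u^h&\to u&&\text{weakly* in }BD(\tO),\\
\Lambda_he^h&\to E&&\text{two-scale weakly in }L^2(\tO\times\cY;\Ms),\\
\Lambda_hp^h&\to P&&\text{two-scale weakly* in }\Mb(\tO\times\cY;\Md).
\end{align*}
\end{definition}

\begin{definition}\label{def:Ahom}
The class $\Ah(w)$ consists of the triples
\[
(u,E,P)\in KL(\tO)\times L^2(\tO\times\cY;\Ms)\times\Mb(\tO\times\cY;\Md)
\]
which equal $(w,\sE w,0)$ on $(\tO\setminus\overline\Omega)\times\cY$ and satisfy
\begin{equation}\label{eq:adm}
\sE u\otimes\cL^2_y+\Eg\mu=E+P\qquad\text{in }\tO\times\cY
\end{equation}
for some \emph{corrector} $\mu\in\Mb(\tO\times\cY;\R^3)$ with $\mu(B\times\cZ)=0$ for all Borel sets $B\subset\tom$. We set
\[
\Hh(P):=\int_{\overline\omega\times\cZ}H(y,dP).
\]
\end{definition}

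Again $\Ah(0)$ is a linear space, and $\Ah(w)=(w,\sE w,0)+\Ah(0)$.

\begin{remark}\label{rem:S}
For a measure $\lambda$ on $\tom\times\cZ$ and $\varphi\in C_c(\tom)$, let $\lambda_\varphi$ be the measure on $\cZ$ given by $\lambda_\varphi(B):=\int_{\tom\times B}\varphi(x')\,d\lambda$. Since $\Eg$ does not act on $x'$, \eqref{eq:adm} gives
\begin{equation}\label{eq:slice}
\Eg(\mu_\varphi)=\big(E-\sE u\otimes\cL^2_y\big)_\varphi+P_\varphi\qquad\text{in }\cZ .
\end{equation}
The first term on the right belongs to $L^2(\cZ)$, because $\sE u$ is affine in $x_3$. By \ref{B1} and \ref{B3}, applied after a dilation of $x_3$, the measure $P_\varphi$ vanishes on the Borel subsets of $S\times I$. As $\varphi$ is arbitrary, $|P|(\tO\times S)=0$. Likewise $|p|(S_\eps)=0$ for $(u,e,p)\in\cA_h(w)$, by \ref{B3}. The values of $H$ on $S$ are therefore irrelevant.
\end{remark}

\section{Compactness results}\label{sec:compact}

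\subsection{An explicit corrector}
For a function $v$ on $\Oi$ define
\[
Mv(x):=\int_{(-1/2,1/2)^2}v(x'+\eps s,x_3)\,ds .
\]
The operator $M$ is symmetric, and it acts on measures by duality. It commutes with derivatives, it fixes affine maps, and it sends an $\eps$-periodic function of $x'$ to its mean value.

\begin{lemma}\label{lem:corrector}
Let $v\in BD(\Oi)$, and set $\lambda:=\sE_hv$ and $m:=(v-Mv)/\eps$. Then
\begin{equation}\label{eq:split}
\lambda=\eps\,\sE_hm+M\lambda ,
\end{equation}
and, for every Borel set $A\subset\cY$,
\begin{equation}\label{eq:key}
\int_{A_\eps}|m|\,dx+|M\lambda|(A_\eps)\le C\,|A|^{1/3}\,|\lambda|(\Oi).
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{eq:split} holds because $M$ commutes with $\sE_h$. The characteristic function of $A_\eps$ is sent by $M$ to the constant $|A|$. Hence $|M\lambda|(A_\eps)\le|A|\,|\lambda|(\Oi)$.

To estimate $m$, pass to $\hat v(X):=\eps^{-1}v(\eps X',\eps X_3/h)$, which is defined on $\R^2\times J$ with $J:=(h/\eps)I$. In the new variables $\lambda$ becomes $\sE\hat v$ and $m$ becomes $\hat v-M_1\hat v$, where $M_1$ is the average over unit squares. Both sides of the desired estimate acquire the same Jacobian factor.

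Let $R$ be a square of the unit lattice, and let $R^*$ be the concentric open square of side $2$. By \ref{B2} there is an affine map $r$ with
\[
\|\hat v-r\|_{L^{3/2}(R^*\times J)}\le C|\sE\hat v|(R^*\times J),
\]
and $C$ is uniform because $h/\eps\to\gamma\in(0,+\infty)$. Since $M_1r=r$,
\[
\|\hat v-M_1\hat v\|_{L^{3/2}(R\times J)}\le2\|\hat v-r\|_{L^{3/2}(R^*\times J)}\le C|\sE\hat v|(R^*\times J).
\]
Apply H\"older's inequality on the part of $R\times J$ lying over $A$, and sum over $R$. This proves \eqref{eq:key}, as each point belongs to at most four of the squares $R^*$.
\end{proof}

\subsection{Two-scale limits of admissible triples}

\begin{theorem}\label{thm:compact}
If $(u^h,e^h,p^h)\in\cA_h(w)$ and $(u^h,e^h,p^h)\rightharpoonup(u,E,P)$, then $(u,E,P)\in\Ah(w)$.
\end{theorem}

\begin{proof}
Subtracting $(w,\sE w,0)$, we may assume that $w=0$ and work on $\Oi$. All the triples vanish for $x'\notin\overline\omega$, and so does their limit. Apply Lemma \ref{lem:corrector} to $v^h:=D_hu^h$, so that
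\begin{equation}\label{eq:lambdah}
\lambda^h:=\sE_hv^h=\Lambda_he^h+\Lambda_hp^h,\qquad m^h:=(v^h-Mv^h)/\eps .
\end{equation}
The measures $\lambda^h$ are bounded and converge two-scale to $\lambda:=E+P$. In particular, they converge weakly* to the $x$-marginal $\bar\lambda$ of $\lambda$. By \eqref{eq:key} with $A=\cY$, a subsequence of $m^h$ converges two-scale weakly* to some $m\in\Mb(\Oi\times\cY;\R^3)$.

Let $\chi\in C^1_c(\Oi\times\cY;\Ms)$. Testing \eqref{eq:split} with $\chi_\eps$, we get
\[
\int\chi_\eps:d\lambda^h=-\int m^h\cdot\eps\dv_h\chi_\eps\,dx+\int M\chi_\eps:d\lambda^h .
\]
We pass to the limit, using \eqref{eq:chain} and the uniform convergence $M\chi_\eps\to\int_\cY\chi(\cdot,y)\,dy$. The result is
\[
\lambda=\Eg m+\bar\lambda\otimes\cL^2_y .
\]

The boundedness of $\lambda^h=\Lambda_h\sE u^h$ implies that $(\sE u^h)_{i3}\to0$, so $u\in KL(\tO)$. Since $\Lambda_h$ does not change the upper left $2\times2$ block of a matrix, these blocks of $\bar\lambda$ and $\sE u$ coincide. Thus $\bar\lambda=\sE u+b\odot\ez$ for some $b\in\Mb(\Oi;\R^3)$. Define a bounded measure $m_0$ on $\Oi$ by
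\[
\int\phi\cdot dm_0:=\gamma\int\Big(\int_{x_3}^{1/2}\phi(x',s)\,ds\Big)\cdot db(x).
\]
Then $\partial_{x_3}m_0=\gamma b$, so that $\Eg(m_0\otimes\cL^2_y)=(b\odot\ez)\otimes\cL^2_y$. Hence $\mu:=m+m_0\otimes\cL^2_y$ satisfies \eqref{eq:adm}. To normalize it, subtract the product of its $x'$-marginal and $\cL^3_z$, which is annihilated by $\Eg$.
\end{proof}

\section{Two-scale statics and duality}\label{sec:statics}

\subsection{Stress-strain duality on the cell}

\begin{definition}
We denote by $\cK_\gamma$ the set of $\Sigma\in L^2(\cZ;\Ms)$ such that $\Sigma_\dev\in K(y)$ a.e.\ and the extension of $\Sigma$ by zero satisfies $\dvg\Sigma=0$ in $\cY\times\R$.
\end{definition}

The last condition expresses equilibrium in the cell and the absence of tractions on its two faces.

\begin{proposition}\label{prop:cell}
Let $\Sigma\in\cK_\gamma$. Let $U\in\Mb(\cZ;\R^3)$ satisfy $\Eg U=F+\Pi$, with $F\in L^2(\cZ;\Ms)$ and $\Pi\in\Mb(\cZ;\Md)$. Then there is a bounded Borel map $\tau:\cZ\to\Md$ such that
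\begin{gather}
-\int_\cZ\Sigma:F\,dz=\int_\cZ\tau:d\Pi,\label{eq:tau1}\\
\tau(z):\xi\le H(y,\xi)\qquad\text{for all }z=(y,x_3)\in\cZ\text{ and }\xi\in\Md.\label{eq:tau2}
\end{gather}
\end{proposition}

\begin{proof}
A dilation of $x_3$ turns $\Eg$ and $\dvg$ into $\sE$ and $\dv$. It changes only the length of $I$, which plays no role, so we take $\gamma=1$. We extend $\Sigma$ by zero. By \ref{B1} and \eqref{eq:CZ}, $U\in L^{3/2}(\cZ)$ and $\Sigma\in L^3(\cY\times\R)$.

\smallskip\noindent{\bf Step 1: \em Construction of $\tau$.}
Fix a smooth probability density $\rho$ supported in $\{s\in\R^3:|s|\le\frac12\}$. For a unit vector $b\in\R^3$ set
\[
\Sigma^b_n(z):=\int\rho(s)\,\Sigma\Big(z+\frac{b+s}n\Big)\,ds .
\]
These fields are smooth and divergence-free, and they converge to $\Sigma$ in $L^3$. Their deviatoric parts are uniformly bounded. Since $K_i$ is convex and contains $0$, we have $(\Sigma^b_n)_\dev(z)\in K_i$ whenever all the points $z+(b+s)/n$, $|s|\le\frac12$, lie in $\cY_i\times\R$. Moreover, $\Sigma_n^{\pm\ez}$ vanishes near $\{x_3=\pm\frac12\}$.

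Choose a smooth function $\psi(x_3)\in[0,1]$, equal to $1$ near $\frac12$ and to $0$ near $-\frac12$, and put
\[
\Sigma_n:=\psi\,\Sigma_n^{\ez}+(1-\psi)\,\Sigma_n^{-\ez}\in C_c^\infty(\cZ;\Ms).
\]
Then $\Sigma_n\to\Sigma$ and $\dv\Sigma_n=\psi'(\Sigma_n^{\ez}-\Sigma_n^{-\ez})\ez\to0$ in $L^3(\cZ)$. Consequently,
\[
\int_\cZ\Sigma_n:F\,dz+\int_\cZ(\Sigma_n)_\dev:d\Pi=-\int_\cZ U\cdot\dv\Sigma_n\,dz\to0 .
\]
Let $\kappa:=|\Pi|+\Hs^2\res(\Gamma\times I)$. Along a subsequence, $(\Sigma_n)_\dev$ converges weakly* in $L^\infty(\kappa)$ to a bounded Borel map $\tau$, and \eqref{eq:tau1} follows. On each compact subset of $\cY_i\times I$ we have $(\Sigma_n)_\dev\in K_i$ for large $n$. Hence $\tau\in K_i$, and \eqref{eq:tau2} holds, $\kappa$-a.e.\ in $\cY_i\times I$.

\smallskip\noindent{\bf Step 2: \em The interfaces.}
Let $y_0\in\partial\cY_i\setminus S$, take $N$ and $d$ as in \eqref{eq:chart}, and set $b:=\nu(y_0)$. Shrinking $N$, we may assume that $\nabla d\cdot(b+s)>0$ in $N$ for all $|s|\le\frac12$. Let $a\in C^1_c(N\times I;\R^3)$ satisfy $a\cdot\nu=0$. For large $n$ we then have $(\Sigma^b_n)_\dev\in K_i$ on the part of $\Gamma\times I$ where $a\neq0$. By the divergence theorem,
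\[
\int_{\Gamma\times I}(\Sigma_n-\Sigma_n^b):(a\odot\nu)\,d\Hs^2
=-\int_{\cY_i\times I}\big[(\Sigma_n-\Sigma_n^b):\sE a+a\cdot\dv\Sigma_n\big]\,dz\to0 .
\]
Since $a\odot\nu$ is trace-free, it follows that
\[
\int_{\Gamma\times I}\tau:(a\odot\nu)\,d\Hs^2=\lim_n\int_{\Gamma\times I}(\Sigma_n^b)_\dev:(a\odot\nu)\,d\Hs^2\le\int_{\Gamma\times I}H_i(a\odot\nu)\,d\Hs^2 .
\]
Take $a=\varphi\,(\alpha\bt+\beta\ez)$, with $\alpha,\beta$ rational and $0\le\varphi\in C^1_c(N\times I)$ arbitrary. We obtain that, at $\Hs^2$-a.e.\ point of $(\Gamma\cap N)\times I$,
\[
\tau:\xi\le H_i(\xi)\qquad\text{for all }\xi\in V(y).
\]
The same holds for the phase on the other side of $\Gamma$. By \eqref{eq:H}, inequality \eqref{eq:tau2} is therefore true $\Hs^2$-a.e.\ on $(\Gamma\setminus S)\times I$, and hence $\Hs^2$-a.e.\ on $\Gamma\times I$.

By \ref{B3}, $|\Pi|$ vanishes on $\Hs^2$-negligible sets. Thus \eqref{eq:tau2} holds outside a $|\Pi|$-negligible Borel set, on which we redefine $\tau$ to be zero.
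\end{proof}

\subsection{Admissible two-scale stresses}

\begin{definition}
We denote by $\Kh$ the set of $\Sigma\in L^2(\Omega\times\cY;\Ms)$ such that $\Sigma(x',\cdot)\in\cK_\gamma$ for a.e.\ $x'\in\omega$, and
\begin{equation}\label{eq:macro}
\int_{\Omega\times\cY}\Sigma:\sE\phi\,dx\,dy=0\qquad\text{for all }\phi\in KL(\tO)\text{ with components in }C_c^\infty(\omega).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:stress}
If $\sigma^h$ satisfies \eqref{eq:euler} and converges two-scale weakly in $L^2(\Omega\times\cY;\Ms)$ to $\Sigma$, then $\Sigma\in\Kh$.
\end{proposition}

\begin{proof}
Use \eqref{eq:euler} with $v=0$ and $\Lambda_hq=-\Lambda_h\eta=\varphi_\eps\,\xi$, where $\xi\in\Md$ and $0\le\varphi\in C_c(\Omega\times\cY_i)$. In the limit we get $\int\varphi\,\Sigma:\xi\le H_i(\xi)\int\varphi$. Hence $\Sigma_\dev\in K(y)$ a.e.

Next use \eqref{eq:euler} with $\pm(v,\sE v,0)$, where $v$ is smooth and vanishes for $x'$ outside a compact subset of $\omega$. This gives $\int_\Omega\sigma^h:\Lambda_h\sE v\,dx=0$. For $v=\phi$ as in \eqref{eq:macro}, we deduce \eqref{eq:macro} from \eqref{eq:scaling}. For $D_hv=\eps\,\varphi(x')\,\theta(x'/\eps,x_3)$, with $\varphi\in C_c^\infty(\omega)$ and $\theta\in C_c^\infty(\cY\times\R;\R^3)$, we deduce from \eqref{eq:chain} and \eqref{eq:scaling} that
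\[
\int_\omega\varphi(x')\int_\cZ\Sigma(x',z):\Eg\theta(z)\,dz\,dx'=0 .
\]
Letting $\theta$ vary in a countable dense set, we conclude that $\Sigma(x',\cdot)\in\cK_\gamma$ for a.e.\ $x'\in\omega$.
\end{proof}

\subsection{The principle of maximum plastic work}

\begin{theorem}\label{thm:work}
For every $\Sigma\in\Kh$ and every $(u,E,P)\in\Ah(0)$,
\begin{equation}\label{eq:work}
-\int_{\Omega\times\cY}\Sigma:E\,dx\,dy\le\Hh(P).
\end{equation}
\end{theorem}

\begin{proof}
\noindent{\bf Step 1: \em Localization.}
Since $\omega$ is Lipschitz, $\overline\omega$ is covered by finitely many open discs $O_k\Subset\tom$ with the following property: there is an open disc $B_k\subset\R^2$ such that $(\overline\omega\cap O_k)+\delta B_k\subset\omega$ for all small $\delta>0$. Choose $0\le\psi_k\in C_c^\infty(O_k)$ with $\sum_k\psi_k=1$ near $\overline\omega$.

Let $u^{(k)}\in KL(\tO)$ have components $\psi_k\bar u$ and $\psi_ku_3$. Then $\sE u^{(k)}=\psi_k\sE u+G_k$, where
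\[
G_k:=\bar u\odot\nabla\psi_k-x_3\big(2\nabla u_3\odot\nabla\psi_k+u_3\nabla^2\psi_k\big).
\]
The maps $\bar u$, $\nabla u_3$, $u_3$ vanish outside $\overline\omega$, and they belong to $L^2$ by \ref{B1} with $N=2$. Hence $G_k\in L^2$ and $\sum_kG_k=0$. If $\mu$ is a corrector for $(u,E,P)$, then
\[
(u^{(k)},\ \psi_kE+G_k,\ \psi_kP)\in\Ah(0),\qquad\text{with corrector }\psi_k\mu .
\]
Inequality \eqref{eq:work} is the sum of the corresponding inequalities for these triples. We may thus assume that $u,E,P,\mu$ vanish for $x'$ outside a compact subset of one disc $O_k$. We extend them by zero to $x'\in\R^2$.

\smallskip\noindent{\bf Step 2: \em Mollification in $x'$.}
Let $\rho\in C_c^\infty(B_k)$ be a probability density, let $\rho_\delta:=\delta^{-2}\rho(\cdot/\delta)$, and let $*$ denote convolution in $x'$. For small $\delta$ the components of $\rho_\delta*u$ belong to $C_c^\infty(\omega)$.

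Fix $x'\in\omega$ with $\Sigma(x',\cdot)\in\cK_\gamma$. For $\varphi:=\rho_\delta(x'-\cdot)$, identity \eqref{eq:slice} reads
\[
\Eg(\mu_\varphi)=F_\delta(x',\cdot)+P_\varphi,\qquad F_\delta:=\rho_\delta*E-\sE(\rho_\delta*u).
\]
Proposition \ref{prop:cell} provides a map $\tau$, depending on $x'$ and $\delta$, for which
\[
-\int_\cZ\Sigma(x',z):F_\delta(x',z)\,dz=\int\rho_\delta(x'-s)\,\tau(z):dP(s,z)\le\int\rho_\delta(x'-s)\,H(y,dP(s,z)).
\]
The first and the last term do not involve $\tau$ and are measurable in $x'$. Integrating them over $\omega$, and applying \eqref{eq:macro} to $\phi=\rho_\delta*u$, we obtain
\[
-\int_{\Omega\times\cY}\Sigma:(\rho_\delta*E)\,dx\,dy\le\Hh(P).
\]
It remains to observe that $\rho_\delta*E\to E$ in $L^2$ as $\delta\to0$.
\end{proof}

\subsection{The liminf inequality for the dissipation}
The density $H$ need not be lower semicontinuous on $\cY\times\Md$. As in \cite{FG14,BDV}, we split the plastic strain among the phases and show that whatever reaches an interface is a slip.

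\begin{theorem}\label{thm:lsc}
If $(u^h,e^h,p^h)\in\cA_h(w)$ and $(u^h,e^h,p^h)\rightharpoonup(u,E,P)$, then
\[
\Hh(P)\le\liminf_h\cH_h(\Lambda_hp^h).
\]
\end{theorem}

\begin{proof}
We may assume that $w=0$. Write $\pi^h:=\Lambda_hp^h$. We pass to a subsequence along which the lower limit is a limit and the measures $\pi^h\res(\cY_i)_\eps$ and $\pi^h\res\Gamma_\eps$ converge two-scale weakly*, to $P_i$ and $P_\Gamma$ respectively. Then $P=P_\Gamma+\sum_iP_i$, and $P_i$ is concentrated on $\tO\times\overline{\cY_i}$.

\smallskip\noindent{\bf Step 1: \em Structure of $P_i$ on the interfaces.}
We claim that
\begin{equation}\label{eq:rankone}
\frac{dP_i}{d|P_i|}(x,y)\in V(y)\qquad|P_i|\text{-a.e. on }\tO\times(\partial\cY_i\setminus S).
\end{equation}
Take $N$ and $d$ as in \eqref{eq:chart}. Let $\chi:=\varphi\,a\odot b$, where $a,b\in\{\bt,\ez\}$ and $\varphi\in C^1_c(\tO\times N)$. Since $\chi\nabla d=0$, we have $\dv_h(g(d)\chi)_\eps=(g(d))_\eps\dv_h\chi_\eps$ for every $g\in C^1(\R)$. With $\lambda^h$ and $m^h$ as in \eqref{eq:lambdah}, we test \eqref{eq:split} with $(g(d)\chi)_\eps$ and find
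\[
\int(g(d)\chi)_\eps:d\pi^h=-\int(g(d))_\eps\,m^h\cdot\eps\dv_h\chi_\eps\,dx+\int(g(d)\chi)_\eps:d\big(M\lambda^h-\Lambda_he^h\big).
\]
No derivative of $g$ occurs in this identity. By dominated convergence, it therefore also holds for the function $g$ which equals $\zeta_\delta(s):=\max\{1-|s|/\delta,0\}$ for $s>0$ and vanishes for $s\le0$.

For this $g$ the integrands vanish outside $(A^\delta)_\eps$, where $A^\delta:=\{y\in N:0<d(y)<\delta\}$. The field $\eps\dv_h\chi_\eps$ is bounded by \eqref{eq:chain}, and the Cauchy--Schwarz inequality gives $\int_{(A^\delta)_\eps}|\Lambda_he^h|\,dx\le C|A^\delta|^{1/2}$. Hence, by \eqref{eq:key},
\[
\Big|\int_{(\cY_i)_\eps}(\zeta_\delta(d)\chi)_\eps:d\pi^h\Big|\le C|A^\delta|^{1/3},
\]
with $C$ independent of $h$ and $\delta$. Letting first $h\to0$ and then $\delta\to0$, we get $\int_{\tO\times\Gamma}\chi:dP_i=0$. Since $\varphi$ is arbitrary and $P_i$ is trace-free, \eqref{eq:rankone} follows from \eqref{eq:V}.

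\smallskip\noindent{\bf Step 2: \em Conclusion.}
We apply Reshetnyak's theorem to each piece separately. For $\pi^h\res(\cY_i)_\eps$ the integrand is $H_i$. For $\pi^h\res\Gamma_\eps$ it is $H$, which is lower semicontinuous over the closed set $\Gamma$. Thus
\[
\lim_h\cH_h(\pi^h)\ge\Hh(P_\Gamma)+\sum_i\int H_i(dP_i)\ge\Hh(P_\Gamma)+\sum_i\Hh(P_i)\ge\Hh(P).
\]
The second inequality comes from \eqref{eq:HleHi} and \eqref{eq:rankone}, and the third from subadditivity.
\end{proof}

\section{Two-scale quasistatic evolutions}\label{sec:evol}

In this section $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the scalar product and the norm of $L^2(\Omega)$ or of $L^2(\Omega\times\cY)$.

\begin{definition}
A map $t\mapsto(u(t),E(t),P(t))\in\Ah(w(t))$ is a \emph{two-scale quasistatic evolution} for $w$ if $P$ has bounded variation and the following hold for every $t\in[0,T]$.
\begin{enumerate}[label=(qs\arabic*)$^{hom}_\gamma$,leftmargin=5em]
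\item\label{qs1} $\Qh(E(t))\le\Qh(\hat E)+\Hh(\hat P-P(t))$ for all $(\hat u,\hat E,\hat P)\in\Ah(w(t))$.
\item\label{qs2} $\displaystyle\Qh(E(t))+\cD_{\Hh}(P;0,t)=\Qh(E(0))+\int_0^t\langle\C E(s),\sE\dot w(s)\rangle\,ds$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 6.2]{BDV}}]\label{thm:main}
Let $w$ be absolutely continuous from $[0,T]$ into $H^1(\tO;\R^3)\cap KL(\tO)$. For each $h$, let $(u^h,e^h,p^h)$ be an $h$-quasistatic evolution for $w$. Assume that
\[
(u^h(0),e^h(0),p^h(0))\rightharpoonup(u_0,E_0,P_0)
\]
and that $\Lambda_he^h(0)$ converges to $E_0$ two-scale strongly in $L^2$. Then there are a subsequence, independent of $t$, and a two-scale quasistatic evolution $(u,E,P)$ for $w$, with initial value $(u_0,E_0,P_0)$, such that
\begin{equation}\label{eq:conv}
(u^h(t),e^h(t),p^h(t))\rightharpoonup(u(t),E(t),P(t))\qquad\text{for every }t\in[0,T]
\end{equation}
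in the sense of Definition \ref{def:conv}.
\end{theorem}

\begin{proof}
Put $f^h:=\Lambda_he^h$, $\pi^h:=\Lambda_hp^h$, and $\sigma^h:=\C_\eps f^h$. For $s<t$ we write $[g]:=g(t)-g(s)$ and $\ell(s,t):=\int_s^t\|\sE\dot w(r)\|\,dr$.

\smallskip\noindent{\bf Step 1: \em Compactness.}
We subtract \ref{qs2h} at time $s$ from \ref{qs2h} at time $t$. We also apply \eqref{eq:euler}, at time $s$, to the triple $([u^h-w],[e^h-\sE w],[p^h])\in\cA_h(0)$. This gives
\begin{equation}\label{eq:sandwich}
\langle\sigma^h(s),[\sE w]-[f^h]\rangle\le\cH_h([\pi^h])\le\int_s^t\langle\sigma^h(r),\sE\dot w(r)\rangle\,dr-[\cQ_h(f^h)] .
\end{equation}
Since $[\cQ_h(f^h)]=\langle\sigma^h(s),[f^h]\rangle+\cQ_h([f^h])$, we infer that
\[
\cQ_h([f^h])\le\int_s^t\langle\sigma^h(r)-\sigma^h(s),\sE\dot w(r)\rangle\,dr .
\]
The number $\Theta:=\sup_{r\in[s,t]}\|f^h(r)-f^h(s)\|$ is finite by \ref{qs2h}. The last inequality, used for all final times in $[s,t]$, yields $r_c\Theta^2\le2R_c\Theta\,\ell(s,t)$. Hence $\|[f^h]\|\le C\ell(s,t)$, and in particular $\|f^h(t)\|\le C$ for all $h$ and $t$.

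The second inequality in \eqref{eq:sandwich} and the bound $H\ge r_K|\cdot|$ now control $[\pi^h]$. In turn \ref{B2}, applied in a box containing $\tO$, controls $[u^h-w]$. Altogether,
\begin{equation}\label{eq:equi}
\|[f^h]\|+|[\pi^h]|(\tO)+\|[u^h-w]\|_{BD(\tO)}\le C\,\ell(s,t).
\end{equation}
The evolutions are thus equibounded and equicontinuous; recall that $f^h=\sE w$ outside $\Omega$. By a diagonal argument, a subsequence converges as in \eqref{eq:conv} at all rational times. By \eqref{eq:equi}, it then converges at all times.

The limit takes the value $(u_0,E_0,P_0)$ at $t=0$, and it belongs to $\Ah(w(t))$ by Theorem \ref{thm:compact}. By lower semicontinuity of norms, $E$ and $P$ inherit the bound \eqref{eq:equi}. In particular, $P$ has bounded variation and $\Sigma:=\C E$ is continuous from $[0,T]$ into $L^2(\Omega\times\cY;\Ms)$. Finally, $\Sigma(t)\in\Kh$ for every $t$, by Proposition \ref{prop:stress}.

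\smallskip\noindent{\bf Step 2: \em Global stability.}
If $(\hat u,\hat E,\hat P)\in\Ah(w(t))$, its difference with $(u(t),E(t),P(t))$ lies in $\Ah(0)$. By Theorem \ref{thm:work} and the convexity of $\Qh$,
\[
\Hh(\hat P-P(t))\ge-\langle\Sigma(t),\hat E-E(t)\rangle\ge\Qh(E(t))-\Qh(\hat E).
\]
This is \ref{qs1}.

\smallskip\noindent{\bf Step 3: \em Energy balance.}
Apply Theorem \ref{thm:lsc} to the increments over each interval of a partition of $[0,t]$, and take the supremum over partitions. We obtain
\begin{equation}\label{eq:Dlsc}
\cD_{\Hh}(P;0,t)\le\liminf_h\cD_{\cH_h}(\pi^h;0,t).
\end{equation}
The right-hand side of \ref{qs2h} converges to that of \ref{qs2}, by the strong convergence of $f^h(0)$ and by dominated convergence in time. Together with \eqref{eq:Qlsc} and \eqref{eq:Dlsc}, this proves the inequality ``$\le$'' in \ref{qs2}.

Conversely, apply Theorem \ref{thm:work} to $\Sigma(s)$ and to $([u-w],[E-\sE w],[P])\in\Ah(0)$. By the convexity of $\Qh$,
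\[
\langle\Sigma(s),[\sE w]\rangle\le\Hh([P])+\langle\Sigma(s),[E]\rangle\le\Hh([P])+[\Qh(E)] .
\]
Summing over a partition $(t_k)$ of $[0,t]$, we find
\[
\sum_k\int_{t_k}^{t_{k+1}}\langle\Sigma(t_k),\sE\dot w(r)\rangle\,dr\le\cD_{\Hh}(P;0,t)+\Qh(E(t))-\Qh(E(0)).
\]
Since $\Sigma$ is continuous, the left-hand side tends to $\int_0^t\langle\Sigma(r),\sE\dot w(r)\rangle\,dr$ as the mesh tends to zero. This gives the inequality ``$\ge$'' in \ref{qs2} and completes the proof.
\end{proof}

\begin{remark}
The two energy balances show that $\cQ_h(f^h(t))+\cD_{\cH_h}(\pi^h;0,t)$ converges to $\Qh(E(t))+\cD_{\Hh}(P;0,t)$. In view of \eqref{eq:Qlsc} and \eqref{eq:Dlsc}, the elastic energies and the dissipations converge separately, as was also observed in \cite{BDV}.
\end{remark}

\end{document}
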